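\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\frob}{\mathrm{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[Second order behavior of generalized Frobenius numbers]
{Generalized Frobenius numbers:\\ The second order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $s$-Frobenius number $\frob_s(a)$ of a primitive vector $a\in\Z^n_{>0}$ is known to have average order $(s\,a_1\cdots a_n)^{1/(n-1)}$. For every $n\geq3$ we find the first two terms, as $s\to\infty$, of its limiting normalized average. The second term has relative size $(\log s)^{n-1}/s$ and an explicit constant. We also determine the tail of the limit distribution uniformly in $s$, and show that the typical relative correction has the smaller order $(\log s)^{n-2}\log\log s/s$. These statements are the simplex case of a theorem on the $s$-covering radius of an arbitrary convex polytope with respect to a random lattice.
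\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$ and let $a\in\Z^n_{>0}$ have coprime entries. For $s\geq1$, the \emph{$s$-Frobenius number} $\frob_s(a)$ is the largest integer with fewer than $s$ representations $\langle a,z\rangle$, $z\in\Z^n_{\geq0}$. The notion goes back to Beck and Robins \cite{BR}, and $s=1$ is the classical case. We take $a$ uniformly at random from
\[
\mathrm G(T)=\{a\in\Z^n_{>0}:\gcd(a)=1,\ |a|_\infty\leq T\}
\]
and study the normalized quantity
\[
Y_s(a)=\frac{\frob_s(a)}{\left((n-1)!\,a_1\cdots a_n\right)^{1/(n-1)}}.
\]

For $s=1$ this problem was raised by Arnold. Marklof \cite{Marklof} proved that $Y_1$ has a limit distribution as $T\to\infty$, Str\"ombergsson \cite{Str} found the asymptotics of its tail, and Ustinov \cite{Ustinov} computed the mean for $n=3$. Li \cite{Li} showed that, uniformly in $T$,
\begin{equation}\label{eq:li}
\prob(Y_1\geq D)\ll_n D^{-(n-1)}.
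\end{equation}
For general $s$, following work of Fukshansky and Sch\"urmann \cite{FS}, Aliev, Fukshansky and Henk \cite{AFH} proved that
\begin{equation}\label{eq:afh}
s^{\frac1{n-1}}-\frac{a_1+\dots+a_n}{((n-1)!\,a_1\cdots a_n)^{1/(n-1)}}
\leq Y_s(a)\leq (s-1)^{\frac1{n-1}}+Y_1(a).
\end{equation}
The average of the fraction on the left tends to $0$ as $T\to\infty$ (see \cite{AHH} and \cite[Section 4]{AFH}). So \eqref{eq:afh} places the average of $Y_s$ within $O_n(1)$ of $s^{1/(n-1)}$.

Here we determine the true distance. Let $B_d$ be the $d$-th Bernoulli polynomial, let $\{t\}$ be the fractional part of $t$, and write $\osc$ for maximum minus minimum. Put
\[
\omega_d=\int_0^1\osc_{t}\big(B_d(\{t+u\})-B_d(\{t\})\big)\,\mathrm du,
\qquad
\kappa_n=\frac{2^{n-4}\,n\,\omega_{n-1}}{\zeta(n-1)\,(n-1)!\,(n-2)!}.
\]
For example, $\omega_2=1/3$ and $\omega_3=1/8$, so that $\kappa_3=3/(2\pi^2)$ and $\kappa_4=1/(24\zeta(3))$.

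\begin{theorem}\label{thm:mean}
Let $n\geq3$. The limit below exists for every $s$, and as $s\to\infty$
\[
\lim_{T\to\infty}\frac1{\#\mathrm G(T)}\sum_{a\in\mathrm G(T)}Y_s(a)
=s^{\frac1{n-1}}\left(1+\frac{\kappa_n+o(1)}{(n-1)^2}\,\frac{(\log s)^{n-1}}{s}\right).
\]
\end{theorem}

The second term comes from rare vectors $a$. The next theorem describes both the rare and the typical ones.

\begin{theorem}\label{thm:law}
Let $n\geq3$. For every $s$, the quantity $Y_s(a)^{n-1}-s$ converges in distribution, as $T\to\infty$, to a random variable $E_s\geq0$. Fix $\epsilon>0$ and let $s\to\infty$.
\begin{enumerate}
\item[i)] Uniformly for $X\geq(\log s)^{n-2+\epsilon}$,
\[
\prob(E_s>X)\asymp\frac{\log^{n-2}(2+s/X)}{X}.
\]
If in addition $X=o(s)$, then $\prob(E_s>X)\sim\kappa_nX^{-1}\log^{n-2}(s/X)$.
\item[ii)] With probability tending to $1$,
\[
\kappa_n-\epsilon\leq\frac{E_s}{(\log s)^{n-2}\log\log s}\leq(n-2)\,\kappa_n+\epsilon .
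\]
\end{enumerate}
\end{theorem}

For $n=3$ the two constants in ii) agree, so $E_s/(\log s\log\log s)$ tends to $3/(2\pi^2)$ in probability. For $n\geq4$ we expect the lower constant to be the true one, but we do not prove this. We also make no claim about ranges in which $s$ grows with $T$.

By the extension in \cite{AFH} of Kannan's identity \cite{Kannan}, these theorems concern the smallest number of lattice points in a translate of a large simplex. The closest earlier results therefore belong to discrepancy theory. Skriganov \cite{Skr} proved that, for almost every lattice, the lattice point remainder of a $d$-polytope dilated by $R$ is $O((\log R)^{d-1+\epsilon})$, and Beck \cite{Beck} obtained sharp almost sure bounds for Kronecker sequences. For $n=3$, part ii) is a counterpart of Kesten's theorem \cite{Kesten} on the discrepancy of $(k\alpha)$. The principle that a few resonant frequencies govern such remainders is used in \cite{Beck} and by Dolgopyat and Fayad \cite{DF}, and we follow it. Our lower bound in ii) uses a Riesz product, a device brought into discrepancy theory by Hal\'asz \cite{Halasz}.

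Section~\ref{sec:cover} states the result for general polytopes. In Section~\ref{sec:fourier} we compute how many lattice points a single frequency can remove. Section~\ref{sec:random} combines the frequencies of a random lattice, and Section~\ref{sec:average} deduces Theorems~\ref{thm:mean} and \ref{thm:law}.

\section{The $s$-covering radius of a polytope}\label{sec:cover}

Let $d\geq2$, let $P\subset\R^d$ be a convex polytope of volume $1$, and let $\Lambda$ be a lattice of determinant $1$. Implied constants may depend on $P$ and $\epsilon$. The \emph{$s$-covering radius} $\mu_s=\mu_s(P,\Lambda)$ is the least $\mu$ such that every translate of $\mu P$ contains at least $s$ points of $\Lambda$. For $R>0$ we put
\[
V=R^d,\qquad N_R(x)=\#\big((\Lambda+x)\cap RP\big),\qquad \delta_R=V-\min_xN_R(x).
\]
The mean of $N_R$ over $\R^d/\Lambda$ is $V$. Hence $\mu_s^d\geq s$, and for $X\geq 0$
\begin{equation}\label{eq:dictionary}
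\mu_s^d-s>X\quad\Longleftrightarrow\quad\delta_R>X,\qquad\text{where }V=s+X.
\end{equation}

A \emph{flag} $f$ of $P$ is a chain of faces $\{v_f\}=F_0\subset F_1\subset\dots\subset F_d=P$ with $\dim F_j=j$. Let $u^f_j$ be the unit vector parallel to $F_j$ and orthogonal to $F_{j-1}$ which points into $F_j$, and let $\varepsilon_f=\det(u_1^f,\dots,u_d^f)=\pm1$. Two flags are \emph{parallel} if their $j$-faces are parallel for every $j$.

If $G(\xi)$ is a continuous function of finitely many phases $\langle\xi,v\rangle\bmod1$, then it is a uniform limit of trigonometric polynomials. Its averages over large cubes therefore converge, uniformly in the position of the cube, to a mean value $\mathrm M(G)$.

\begin{definition}
For a class $\mathcal C$ of parallel flags let
\[
B_{\mathcal C}(\xi,t)=\sum_{f\in\mathcal C}\varepsilon_f\,B_d(\{t-\langle\xi,v_f\rangle\}).
\]
Summing over all classes, we set
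\[
\kappa(P)=\frac{2^{d-2}}{\zeta(d)\,(d!)^2\,(d-1)!}\sum_{\mathcal C}\mathrm M\Big(\osc_tB_{\mathcal C}(\,\cdot\,,t)\Big).
\]
\end{definition}

Distinct flags of one class have distinct vertices. So the first Fourier coefficient of $B_{\mathcal C}(\xi,\cdot)$ is a nonzero trigonometric polynomial in $\xi$, and $\kappa(P)>0$.

\begin{theorem}\label{thm:polytope}
Let $\Lambda$ be distributed according to the Haar probability measure on lattices of determinant $1$, and let $\kappa=\kappa(P)$. Fix $\epsilon>0$ and let $s\to\infty$.
\begin{enumerate}
\item[i)] Uniformly for $X\geq(\log s)^{d-1+\epsilon}$,
\[
\prob(\mu_s^d-s>X)\asymp X^{-1}\log^{d-1}(2+s/X).
\]
If also $X=o(s)$, this probability is $(\kappa+o(1))X^{-1}\log^{d-1}(s/X)$.
\item[ii)] With probability tending to $1$,
\[
\kappa-\epsilon\leq\frac{\mu_s^d-s}{(\log s)^{d-1}\log\log s}\leq(d-1)\kappa+\epsilon.
\]
\item[iii)] $\E\,\mu_s=s^{1/d}+\left(\kappa/d^2+o(1)\right)s^{1/d-1}(\log s)^d$.
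\end{enumerate}
\end{theorem}

\section{The Fourier transform of a polytope}\label{sec:fourier}

We write $e(t)=e^{2\pi it}$ and $\widehat F(\xi)=\int F(x)e(-\langle\xi,x\rangle)\,\mathrm dx$. Let $\chi$ be the transform of the indicator function $1_P$, and let $\mathcal E$ be the set of edge vectors of $P$. We consider only those $\xi$ which are orthogonal to no vector of $\mathcal E$; almost surely all nonzero vectors of the dual lattice $\Lambda^*$ are of this kind. Put
\[
b(\eta)=|\eta|^{-3/4}(1+|\eta|)^{-1/4},\qquad
A(\xi)=\max\prod_{i=1}^db(\langle\xi,w_i\rangle),
\]
the maximum being over all bases $w_1,\dots,w_d\in\mathcal E$ of $\R^d$. We have $(1+|\eta|)^{-1}\leq b(\eta)$, and $b(\lambda\eta)\leq\lambda^{-3/4}b(\eta)$ for $\lambda\geq1$. In particular
\begin{equation}\label{eq:multiples}
A(j\xi)\leq|j|^{-3/2}A(\xi),\qquad j\in\Z\setminus\{0\}.
\end{equation}
From now on $V$ is large and $L=\log V$.

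\begin{lemma}\label{lem:minorant}
We have $|\chi|\ll A$. Moreover, there is a smooth function $F$, depending on $V$, such that $0\leq F\leq1_P$ and
\[
1-\int F\ll\frac{L^{d-1}}V,\qquad|\widehat F|\ll\min(A,VA^2),\qquad|\chi-\widehat F|\ll V^{-1/4}A^{3/4}.
\]
\end{lemma}

\begin{proof}
For a vertex $v$, let $U_v$ be the open set on which the inequalities of all facets not containing $v$ hold strictly. These sets cover $P$, so there are smooth $\psi_v\geq0$, compactly supported in $U_v$, whose sum is $1$ on $P$. Inside $U_v$ the polytope agrees with its tangent cone at $v$. Triangulate this cone using only its edges. On one simplicial cone, use coordinates $x=v+\sum y_iw_i$ with $w_i\in\mathcal E$.

Choose a smooth $\varphi\geq0$, supported in $[1/2,2]$, with $\sum_{j\in\Z}\varphi(2^jy)=1$ for $y>0$. For $\mathbf j\in\Z^d$ put
\[
f_{\mathbf j}(x)=\psi_v(x)\prod_i\varphi(2^{j_i}y_i),\qquad q_{\mathbf j}=2^{j_1+\dots+j_d}.
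\]
Then $f_{\mathbf j}=0$ unless all $j_i\geq-C$, where $C=C(P)$. The sum of these functions over all vertices, cones and $\mathbf j$ is at most $1_P$, with equality almost everywhere. Each derivative in $y_i$ costs a factor $O(2^{j_i})$, so integration by parts gives
\[
|\widehat f_{\mathbf j}(\xi)|\ll q_{\mathbf j}^{-1}\prod_i\big(1+2^{-j_i}|\langle\xi,w_i\rangle|\big)^{-3}.
\]
For $0<\sigma<3$ we have $\sum_{j\geq-C}2^{-\sigma j}(1+2^{-j}|\eta|)^{-3}\ll_\sigma(1+|\eta|)^{-\sigma}$. Therefore
\[
\sum q_{\mathbf j}^{1-\sigma}|\widehat f_{\mathbf j}|\ll_\sigma A^\sigma .
\]
Let $F$ be the sum of the $f_{\mathbf j}$ with $q_{\mathbf j}\leq V$. The choices $\sigma=1$, $2$ and $3/4$ give the bounds on the transforms. Finally, $1-\int F\ll\sum_{q_{\mathbf j}>V}q_{\mathbf j}^{-1}\ll L^{d-1}/V$.
\end{proof}

The effect of one frequency together with its multiples is measured by
\[
g(\xi)=\max_t\Big(-\sum_{j\neq0}\chi(j\xi)e(jt)\Big),\qquad
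h(\xi)=V\max_t\Big(-\sum_{j\neq0}\widehat F(j\xi)e(jt)\Big).
\]
Both functions are even and nonnegative. By Lemma~\ref{lem:minorant} and \eqref{eq:multiples}, the series converge absolutely and
\begin{equation}\label{eq:gh}
g\ll A,\qquad h\ll\min\big(VA,(VA)^2\big),\qquad|h-Vg|\ll(VA)^{3/4}.
\end{equation}
For $x$ uniform in $P$, the density of $\langle\xi,x\rangle\bmod1$ has minimum $1-g(\xi)$. Thus $g=1$ near the origin.

Let $\sum'$ denote summation over the pairs $\pm k$ of primitive vectors of $\Lambda^*$.

\begin{lemma}\label{lem:sandwich}
For almost every $\Lambda$,
\[
\sup_{k\text{ primitive}}Vg(Rk)\leq\delta_R\leq O(L^{d-1})+{\sum}'\,h(Rk).
\]
\end{lemma}

\begin{proof}
The Fourier coefficients of $N_R$ are $V\chi(Rk)$, $k\in\Lambda^*$. For almost every $t$, its average over the set $\langle k,x\rangle\equiv t\bmod1$ is therefore $V\sum_{j\in\Z}\chi(jRk)e(jt)$. This average is at least $\min N_R$, which gives the lower bound. For the upper bound, Poisson summation yields
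\[
N_R(x)\geq\sum_{\lambda\in\Lambda}F\Big(\frac{\lambda+x}R\Big)=V\sum_{k\in\Lambda^*}\widehat F(Rk)\,e(\langle k,x\rangle).
\]
We group the nonzero $k$ according to the line they span.
\end{proof}

We now find the distribution of $g$. Let $W_1\subset\dots\subset W_d=\R^d$ be a chain of subspaces spanned by vectors of $\mathcal E$, with $\dim W_j=j$. Take positively oriented orthonormal coordinates $\xi_1,\dots,\xi_d$ whose first $j$ axes span $W_j$. For large $K$, the \emph{$K$-sector} of the chain is the set
\[
|\xi_1|\geq K,\qquad|\xi_{j+1}|\geq K|\xi_j|\quad(1\leq j<d).
\]
For a set $B$, let $\vol^*B\geq\vol B$ be the infimum of the total volume of countably many $0$-symmetric convex sets covering $B$.

\begin{lemma}\label{lem:cells}
Let $y>0$ and $\ell=1+\max(0,\log(1/y))$.
\begin{enumerate}
\item[i)] $\vol^*\{A>y\}\ll\ell^{d-1}/y$.
\item[ii)] The part of $\{A>y\}$ outside all $K$-sectors has $\vol^*\ll_K\ell^{d-2}/y$.
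\item[iii)] Let $\phi(\xi)$ be $|\xi|$ or $|\langle\xi,w\rangle|$ with $w\in\mathcal E$. For $u>0$ and $H\geq2$,
\[
\vol^*\{A>y,\ u/H\leq\phi\leq uH\}\ll\ell^{d-2}(\log H)/y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat the $\xi$ for which one fixed basis attains the maximum defining $A$. Split these into the cells $2^{j_i}\leq|\langle\xi,w_i\rangle|<2^{j_i+1}$. We may assume $j_1\leq\dots\leq j_d$. Put
\[
\tau=\sum_i\max(j_i,3j_i/4),\qquad N=\sum_i\max(0,-j_i).
\]
On a cell $A\asymp2^{-\tau}$, and the cell lies in a symmetric parallelotope of volume $O(2^{\tau-N/4})$.

For given $N$ and $m\in\Z$ there are $O((1+m_++N)^{d-1})$ cells with $m\leq\tau<m+1$, where $m_+=\max(m,0)$. Summing over $N$ and over $2^m\ll1/y$ proves i). The count drops to $O(q(1+m_++N)^{d-2})$ if we require $j_1\leq q$, or confine one $j_i$ or one difference $j_{i+1}-j_i$ to a given interval of length $q\geq1$.

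For ii) and iii) we may therefore suppose that $j_1$ and all the differences exceed a large constant. Let $W_j$ be the span of $w_1,\dots,w_j$. Then $\xi_j$ is a linear combination of $\langle\xi,w_1\rangle,\dots,\langle\xi,w_j\rangle$ with nonzero last coefficient, so the cell lies in the $K$-sector of this chain. This proves ii). Similarly, $\phi\asymp2^{j_i}$ for an index $i$ depending only on $\phi$ and the ordered basis. This confines $j_i$ to an interval of length $O(\log H)$ and proves iii).
\end{proof}

\begin{proposition}\label{prop:level}
As $y\to0$,
\[
\frac{\vol\{g>y\}}{2\zeta(d)}=(\kappa(P)+o(1))\,\frac{\log^{d-1}(1/y)}y.
\]
\end{proposition}

\begin{proof}
Applying the divergence theorem $d$ times gives the well-known formula (see, e.g., \cite{DLR})
\begin{equation}\label{eq:flags}
\chi(\xi)=(2\pi i)^{-d}\sum_fe(-\langle\xi,v_f\rangle)\prod_{j=1}^d\frac{\langle\xi,u_j^f\rangle}{|\xi_{F_j}|^2}.
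\end{equation}
Here $\xi_{F_j}$ is the orthogonal projection of $\xi$ onto the linear space parallel to $F_j$.

Let $K$ be large, and let $\xi$ lie in the $K$-sector of a chain $(W_j)$. For $w\in\mathcal E$ we have $|\langle\xi,w\rangle|\asymp|\xi_j|$, where $j$ is least with $w\in W_j$. Hence the projection of $\xi$ onto $W_j$ has length $\asymp|\xi_j|$. Its projection onto any other $j$-dimensional space spanned by edges has length $\gg K|\xi_j|$. It follows that distinct chains have disjoint sectors.

It also follows that the product in \eqref{eq:flags} is $O(K^{-1}|\xi_1\cdots\xi_d|^{-1})$, unless $F_j$ is parallel to $W_j$ for all $j$. The flags with this property form a class $\mathcal C$, possibly empty. For them the product is $(\varepsilon_f+O(1/K))/(\xi_1\cdots\xi_d)$. Each product is homogeneous of degree $-d$, and
\[
\sum_{j\neq0}(2\pi ij)^{-d}e(jt)=-B_d(\{t\})/d!.
\]
Therefore, with $\sigma$ the sign of $\xi_1\cdots\xi_d$,
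\begin{equation}\label{eq:profile}
g(\xi)=\frac{\max_t\sigma B_{\mathcal C}(\xi,t)+O(1/K)}{d!\,|\xi_1\cdots\xi_d|}.
\end{equation}

Let $\Sigma$ be the part of the sector in one orthant, and let $G\geq0$ be a continuous function of the phases $\langle\xi,v_f\rangle\bmod 1$. We claim that
\begin{equation}\label{eq:hyperbola}
\vol\{\xi\in\Sigma:y|\xi_1\cdots\xi_d|<G(\xi)\}
=\frac{\mathrm M(G)+o(1)}{d!\,(d-1)!}\,\frac{\log^{d-1}(1/y)}y .
\end{equation}
For constant $G$ this is a direct integration in the variables $\log|\xi_j|$, and it is uniform over bounded constants. In general, tile $\R^d$ by cubes of side $Q$. The cubes meeting the boundary of $\Sigma$ or the region $|\xi_1|\leq Q^2$ contribute $O_{K,Q}(y^{-1}\log^{d-2}(1/y))$. On each other cube in $\Sigma$, the product $|\xi_1\cdots\xi_d|$ is constant up to a factor $1+O(1/Q)$. As $Q\to\infty$, the distribution of $G$ on a cube converges weakly, uniformly in its position, because every continuous function of $G$ has a mean value. So we may replace $G(\xi)$ by an independent random variable with the limit distribution, at a cost which is an arbitrarily small multiple of $y^{-1}\log^{d-1}(1/y)$. Averaging the constant case proves \eqref{eq:hyperbola}.

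Apply this to $G=(\max_t\sigma B_{\mathcal C}\pm C/K)_+/d!$, with $C$ the constant implied in \eqref{eq:profile}. Each sign $\sigma$ occurs in $2^{d-1}$ orthants, and the two maxima add up to $\osc_tB_{\mathcal C}$. By \eqref{eq:gh} and Lemma~\ref{lem:cells}\,ii), the complement of the sectors is negligible. Summing over the chains and letting $K\to\infty$ completes the proof.
\end{proof}

\section{Random lattices}\label{sec:random}

If $\Lambda$ is Haar distributed, then so is $\Lambda^*$. For a symmetric Borel set $B$ of finite volume, let $Z(B)$ count the primitive pairs $\pm k$ with $Rk\in B$. Then
\begin{equation}\label{eq:siegel}
\E\,Z(B)=\frac{\vol B}{2\zeta(d)V},\qquad\var Z(B)\ll\frac{\vol B}V.
\end{equation}
The first formula is Siegel's \cite{Siegel}. The second is due to Rogers \cite{Rogers} for $d\geq3$; for $d=2$ see \cite[Section 4]{AM}. We also need the following bound, for a measurable $p\geq0$ and a measurable family of sets $B_\xi$:
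\begin{equation}\label{eq:pairs}
\E\sum_{\substack{k,k'\text{ primitive}\\k'\neq\pm k}}p(Rk)\,1_{B_{Rk}}(Rk')
\ll V^{-2}\,\sup_\xi\vol^*B_\xi\int p .
\end{equation}
For $d\geq3$ it follows from Rogers' mean value formula for independent pairs \cite{Rogers}. For $d=2$ we unfold the sum over $k$ as in Siegel's formula. Given $k$, the vectors $k'$ lie on the lines $\det(k,\cdot)=m$, $m\in\Z\setminus\{0\}$. These lines have spacing $1/|k|$, and each carries a uniformly shifted copy of $\Z k$. The expected number of such points in a symmetric convex set is the sum of the chord lengths divided by $|k|$. Chord lengths decrease away from the origin, so this is at most the area, and \eqref{eq:pairs} follows.

For $u>0$ put
\[
\ell_u=1+\max(0,\log(V/u)),\quad\nu(u)=\E\,Z(\{Vg>u\}),\quad\nu_h(u)=\E\,Z(\{h>u\}).
\]
By Proposition~\ref{prop:level},
\begin{equation}\label{eq:nu}
\nu(u)\sim\kappa\,\ell_u^{d-1}/u\qquad\text{as }V/u\to\infty .
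\end{equation}
By \eqref{eq:gh} and Lemma~\ref{lem:cells}\,i), both $\nu(u)$ and $\nu_h(u)$ are $O(\ell_u^{d-1}/u)$, and $\nu_h(u)\ll\ell_u^{d-1}u^{-1/2}$ for $u\leq1$. For the same reasons, for fixed $0<\eta<1$,
\begin{equation}\label{eq:nuh}
\nu_h(u)\leq\nu((1-\eta)u)+O_\eta(\ell_u^{d-1}u^{-4/3}),\qquad u\geq1.
\end{equation}
For $Y\geq2$ consider the truncated sum
\[
S_Y={\sum}'\min(h(Rk),Y)=\int_0^YZ(\{h>u\})\,\mathrm du .
\]
From \eqref{eq:siegel} and Minkowski's integral inequality we get
\begin{equation}\label{eq:SY}
\E\,S_Y=\int_0^Y\nu_h\ll L^{d-1}\log Y,\qquad
\var S_Y\ll\Big(\int_0^Y\sqrt{\nu_h}\Big)^2\ll Y\ell_Y^{d-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}\,i)]
Put $V=s+X$ and $\rho=\ell_X^{d-1}/X$. For large $s$ we have $X\geq L^{d-1+\epsilon/2}$, so $\rho\to0$. By Lemma~\ref{lem:sandwich}, $\delta_R>X$ whenever $Z=Z(\{Vg>X\})$ is positive. So \eqref{eq:pairs} and Lemma~\ref{lem:cells}\,i) give
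\[
\prob(\delta_R>X)\geq\E\,Z-\E\binom Z2\geq\nu(X)-O(\rho^2).
\]
Conversely, fix $0<\eta\leq1/2$ and let $Y=\eta^3X$. If $\delta_R>X$, then by Lemma~\ref{lem:sandwich} one of the following holds:
\begin{enumerate}
\item[a)] some primitive $k$ has $h(Rk)>(1-\eta)X$;
\item[b)] two distinct primitive pairs $\pm k$ have $h(Rk)>Y$;
\item[c)] $S_Y>\eta X-O(L^{d-1})$.
\end{enumerate}
By \eqref{eq:nuh}, a) has probability at most $\nu((1-\eta)^2X)+o(\rho)$. By \eqref{eq:pairs}, b) has probability $O_\eta(\rho^2)$. Since $\E\,S_Y=o(X)$, Chebyshev's inequality bounds the probability of c) by $O(Y\ell_Y^{d-1}/(\eta X)^2)=O(\sqrt\eta\,\rho)$. Altogether,
\[
\nu(X)-o(\rho)\leq\prob(\delta_R>X)\leq\nu((1-\eta)^2X)+\big(O(\sqrt\eta)+o(1)\big)\rho .
\]
If $X=o(s)$, the asymptotic formula follows from \eqref{eq:dictionary} and \eqref{eq:nu} on letting $\eta\to0$. For the order of magnitude it remains to check that $\nu(X)\gg\rho$. This follows from \eqref{eq:nu} when $V/X$ is large. When $V/X$ is bounded, $\nu(X)\gg1/V\gg\rho$, because $X<V$ and $g=1$ near the origin.
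\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}\,ii)]
By \eqref{eq:dictionary} it is enough to prove the same bounds for $\delta_R/(L^{d-1}\log L)$ as $V\to\infty$. We say that an event is \emph{likely} if its probability tends to $1$.

For the upper bound take $Y=L^{d-1}\log L$. Since $\nu_h(Y)\to0$, it is likely that $\sum'h(Rk)=S_Y$. By \eqref{eq:nu}--\eqref{eq:SY},
\[
\E\,S_Y\leq((d-1)\kappa+o(1))L^{d-1}\log L,\qquad\var S_Y\ll L^{2d-2}\log L.
\]
Chebyshev's inequality and Lemma~\ref{lem:sandwich} give the claim.

For the lower bound we first select frequencies of well separated sizes. Fix $0<\eta<1$ and put
\[
u_0=L^{d-2+\eta},\qquad u_1=L^{d-1},\qquad H=\exp(L^{\eta/2}).
\]
Call a primitive pair $\pm k$ \emph{resonant} if $Vg(Rk)>u_0$, and give it the weight $\min(Vg(Rk),u_1)-u_0$. The total weight is $\int_{u_0}^{u_1}Z(\{Vg>u\})\,\mathrm du$. By \eqref{eq:nu} its mean is $((1-\eta)\kappa+o(1))L^{d-1}\log L$, and as in \eqref{eq:SY} its variance is $O(L^{2d-2})$.

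Discard $\pm k$ if there is another resonant pair $\pm k'$ with $1/H\leq\phi(k')/\phi(k)\leq H$ for one of the functions $\phi$ of Lemma~\ref{lem:cells}\,iii). By that lemma and \eqref{eq:pairs}, the expected discarded weight is
\[
\ll L^{d-1}\log L\cdot L^{d-2}(\log H)/u_0=o(L^{d-1}).
\]
Let $k_1,\dots,k_r$ represent the remaining pairs, in order of increasing length. Using also Lemma~\ref{lem:cells}\,i) and \eqref{eq:siegel}, it is likely that
\begin{equation}\label{eq:selected}
r\leq L,\qquad VA(Rk_i)\leq L^d,\qquad\sum_iVg(Rk_i)\geq(1-2\eta)\kappa L^{d-1}\log L .
\end{equation}

We now show that these frequencies can act at the same time. Let $t_i$ attain the maximum defining $g(Rk_i)$, let $J=\lceil L^6\rceil$, and form the product of Fej\'er kernels
\[
\Pi(x)=\prod_{i=1}^r\ \sum_{|j|<J}\Big(1-\frac{|j|}J\Big)e\big(j(t_i-\langle k_i,x\rangle)\big)\geq0 .
\]
Its terms are indexed by $(j_1,\dots,j_r)$; put $m=\sum j_ik_i$. For each $w\in\mathcal E$, any two of the numbers $|\langle k_i,w\rangle|$ differ by a factor exceeding $H$. Since $H/J\to\infty$,
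\begin{equation}\label{eq:dominant}
|\langle m,w\rangle|\geq\tfrac12|\langle k_i,w\rangle|\qquad\text{whenever }j_i\neq0 .
\end{equation}
In particular $m=0$ only if all $j_i$ vanish. So $\Pi$ has integral $1$ over $\R^d/\Lambda$, and $\min N_R\leq\int N_R\,\Pi$. We expand this integral.

The constant term gives $V$. By \eqref{eq:multiples}, the terms in which only $j_i$ is nonzero give $-Vg(Rk_i)+O(L^dJ^{-1/2})$.

For any other term, let $i<i'$ be the first and last indices with nonzero coefficient. By \eqref{eq:dominant}, for every $w\in\mathcal E$,
\[
b(\langle Rm,w\rangle)\ll\min\big(b(\langle Rk_i,w\rangle),\,b(\langle Rk_{i'},w\rangle)\big).
\]
We bound the minimum by the geometric mean. Every basis in $\mathcal E$ contains a $w$ with $|\langle k_{i'},w\rangle|\gg|k_{i'}|\gg H^{i'-i}|\langle k_i,w\rangle|$, and for this $w$ we gain a further factor $O(H^{-3(i'-i)/8})$. Consequently
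\[
V|\chi(Rm)|\ll V\sqrt{A(Rk_i)A(Rk_{i'})}\,H^{-3(i'-i)/8}\leq L^dH^{-3(i'-i)/8}.
\]
There are at most $(2J)^{i'-i+1}$ terms with given $i$ and $i'$, so all these terms together contribute $o(1)$. Hence
\[
\delta_R\geq\sum_iVg(Rk_i)-O(L^{d-2}),
\]
and \eqref{eq:selected} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}\,iii)]
We have
\[
\E\,\mu_s-s^{1/d}=\frac{s^{1/d-1}}d\int_0^\infty\prob(\mu_s^d-s>X)\Big(1+\frac Xs\Big)^{1/d-1}\mathrm dX .
\]
The range $X\leq(\log s)^{d-1/2}$ contributes at most $(\log s)^{d-1/2}$ to the integral. By part i), the range $X\geq s/\log s$ contributes $O((\log\log s)^d)$, and the remaining range contributes
\[
(\kappa+o(1))\int_{(\log s)^{d-1/2}}^{s/\log s}\log^{d-1}(s/X)\,\frac{\mathrm dX}X=\Big(\frac\kappa d+o(1)\Big)(\log s)^d .\qedhere
\]
\end{proof}

\section{Average behaviour}\label{sec:average}

\begin{proof}[Proof of Theorems~\ref{thm:mean} and \ref{thm:law}]
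Let $d=n-1$, and consider Kannan's simplex and lattice
\[
S_a=\Big\{x\in\R^d_{\geq0}:\sum_{i\leq d}a_ix_i\leq1\Big\},\qquad
\Lambda_a=\Big\{z\in\Z^d:\sum_{i\leq d}a_iz_i\equiv0\bmod a_n\Big\}.
\]
By \cite[Theorem 3.2]{AFH}, whose proof does not use any ordering of the $a_i$,
\[
\mu_s(S_a,\Lambda_a)=\frob_s(a)+a_1+\dots+a_n .
\]
Let $\Delta$ be the standard simplex dilated to volume $1$, and let
\[
\widetilde\Lambda_a=(a_1\cdots a_n)^{-1/d}\,\mathrm{diag}(a_1,\dots,a_d)\,\Lambda_a .
\]
This lattice has determinant $1$. The identity says that $\mu_s(\Delta,\widetilde\Lambda_a)-Y_s(a)$ is the fraction in \eqref{eq:afh}, whose average tends to $0$.

We use Marklof's equidistribution theorem \cite{Marklof} (see also \cite{MS}). It states that, for $a$ uniform in $\mathrm G(T)$, the pair $(a/T,\,a_n^{-1/d}\Lambda_a)$ converges in distribution to the product of Lebesgue measure on $[0,1]^n$ and Haar measure. The lattice $\widetilde\Lambda_a$ is obtained from $a_n^{-1/d}\Lambda_a$ by a matrix of determinant $1$ depending continuously on $a/T\in(0,1]^n$. So it also becomes Haar distributed.

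The function $\mu_s(\Delta,\cdot)$ is continuous. Indeed, $\mu_s(\Delta,\gamma\Lambda)=\mu_s(\gamma^{-1}\Delta,\Lambda)$, and for $\gamma$ near the identity, $\gamma^{-1}\Delta$ lies between translates of $(1-\epsilon)\Delta$ and $(1+\epsilon)\Delta$. Therefore $Y_s$ converges in distribution to $\mu_s(\Delta,\Lambda)$, and $E_s=\mu_s(\Delta,\Lambda)^d-s$. Since $Y_s\geq-1$, the bounds \eqref{eq:li} and \eqref{eq:afh} show that $Y_s$ is uniformly integrable as $T$ varies. Hence its average converges to $\E\,\mu_s(\Delta,\Lambda)$.

It remains to evaluate $\kappa(\Delta)$. The flags of $\Delta$ correspond to the orderings of its $n$ vertices. Two distinct flags are parallel exactly when they differ by interchanging the first two vertices, and then their signs $\varepsilon_f$ are opposite. So there are $n!/2$ classes, each with mean oscillation $\omega_d$, and
\[
\kappa(\Delta)=\frac{2^{d-2}}{\zeta(d)\,(d!)^2\,(d-1)!}\cdot\frac{n!}2\,\omega_d=\kappa_n .
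\]
Both theorems now follow from Theorem~\ref{thm:polytope}.
\end{proof}

\end{document}
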